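\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper, right=20mm, left=20mm, top=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\End}{End}

\title[Completely reducible tensor products for $\SL_n$]{On complete reducibility of tensor products of simple $\SL_n$-modules with regular highest weights}
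\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pairs of $p$-regular $p$-restricted weights $\lambda$ and $\mu$ of $\SL_n$ for which $L(\lambda)\otimes L(\mu)$ is completely reducible, for every $n$ and every characteristic $p$ in which regular weights exist. The answer is read off from an abacus for $\mu$. It is a system of explicit inequalities, except when $L(\lambda)$ or its dual is a symmetric power, where it is a pattern avoidance condition. We also decompose these tensor products. It follows that such a product is completely reducible precisely when its non-isomorphic composition factors lie in distinct linkage classes. No knowledge of the character of $L(\mu)$ is required.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and write $L(\lambda)$ for the simple $\SL_n(k)$-module of highest weight $\lambda$. In \cite{Gruber}, J.~Gruber reduced the question of when $L(\lambda)\otimes L(\mu)$ is completely reducible to the case where $\lambda$ and $\mu$ are $p$-restricted. We answer this question for all $n$ when the two restricted weights are $p$-regular. Regular weights exist if and only if $p\geq n$, and for fixed $n$ their proportion among the restricted weights tends to $1$ as $p$ grows.

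We need some notation. For a dominant weight $\lambda=a_1\omega_1+\cdots+a_{n-1}\omega_{n-1}\neq0$, put
\[ w=a_1+\cdots+a_{n-1},\qquad r=\max\{i\mid a_i\neq0\},\qquad r^*=n-\min\{i\mid a_i\neq0\}. \]
Then $\lambda$ lies in the fundamental alcove $C$ if and only if $w\leq p-n$.

Write a $p$-regular weight $\mu$ as a partition $(\mu_1,\ldots,\mu_n)$. Its \emph{abacus} has a \emph{bead} with label $\lab(y)=i$ at each integer $y\equiv\mu_i+n-i \pmod p$. All other integers have label $\infty$. An \emph{ascent} is a pair of successive beads $y<y'$ with $\lab(y)<\lab(y')$. To an ascent we attach three numbers:
\begin{itemize}
\item $g=y'-y$;
\item $\ell$, the largest integer such that $y',y'+1,\ldots,y'+\ell-1$ are beads with decreasing labels;
\item $\ell^*$, the largest integer such that $y-\ell^*+1,\ldots,y-1,y$ are beads with decreasing labels.
\end{itemize}

\begin{thmalph}\label{thm:A}
Let $\lambda\in C$ be a weight which is not a multiple of $\omega_1$ or of $\omega_{n-1}$, and let $\mu$ be $p$-regular and $p$-restricted. Then $L(\lambda)\otimes L(\mu)$ is completely reducible if and only if every ascent of $\mu$ satisfies
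\begin{equation}\label{eq:main}
w\leq g+\max\{0,\ \ell-r,\ \ell^*-r^*\}.
\end{equation}
\end{thmalph}

For symmetric powers, \eqref{eq:main} is still sufficient, but it is no longer necessary; see Remark~\ref{rem:example}.

\begin{thmalph}\label{thm:B}
Let $\lambda=w\omega_1\in C$ and let $\mu$ be $p$-regular and $p$-restricted. Then $L(\lambda)\otimes L(\mu)$ is completely reducible if and only if there are no integers $y_1<y_2<y_3\leq y_1+w$ with
\[\lab(y_1)<\lab(y_2)<\lab(y_3).\]
For $\lambda=w\omega_{n-1}$, the same criterion applies to the abacus of the dual weight $\mu^*$.
\end{thmalph}

For instance, if $a\omega_i$ and $b\omega_j$ lie in $C$, then $L(a\omega_i)\otimes L(b\omega_j)$ is completely reducible if and only if $a+b\leq p-n+1+|n-i-j|$.

Gruber showed in his thesis \cite{Thesis} that if $L(\lambda)\otimes L(\mu)$ is completely reducible, with $\lambda$ and $\mu$ regular and restricted, then one of the two weights lies in $C$. Theorems~\ref{thm:A} and~\ref{thm:B} do not depend on this result. Together with it, they give the classification.

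\begin{thmalph}\label{thm:C}
For $p$-regular $p$-restricted weights $\lambda$ and $\mu$ of $\SL_n(k)$, the following are equivalent:
\begin{enumerate}
\item $L(\lambda)\otimes L(\mu)$ is completely reducible.
\item Non-isomorphic composition factors of $L(\lambda)\otimes L(\mu)$ lie in distinct linkage classes.
\item After possibly interchanging the weights, $\lambda\in C$ and the condition of Theorem~\ref{thm:A} or of Theorem~\ref{thm:B}, whichever applies to $\lambda$, is satisfied.
\end{enumerate}
\end{thmalph}

The simple summands and their multiplicities are determined in Proposition~\ref{prop:sufficient} and Section~\ref{sec:sym}. By \cite[Theorem~C]{Gruber}, complete reducibility is thereby decided for all pairs of dominant weights whose $p$-adic digits are regular. We do not treat singular weights, for which the problem remains open.

Earlier classifications fix one factor, the characteristic or the group. J.~Brundan and A.~Kleshchev \cite{BK} treated $\lambda=\omega_1$, Gruber \cite{Gruber} treated $p=2$, and Gruber and G.~Mancini \cite{GM} treated $\SL_3$ and $\mathrm{Sp}_4$. These results include singular weights. Gruber and Mancini also gave a sufficient condition in all types, called reflection smallness. For $\SL_n$ it says that $w\leq g$ at every ascent, so Theorems~\ref{thm:A} and~\ref{thm:B} determine exactly how far it is from being necessary. Our sufficiency argument extends their use of translation functors beyond the closure of the alcove of $\mu$.

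The main difficulty is necessity, since the character of $L(\mu)$ is unknown in general. We attach to each ascent of $\mu$ a weight $\kappa\in C$. Using the degenerate affine Hecke algebra, we show that certain summands of the tilting module $L(\lambda)\otimes L(\kappa)$ force $L(\lambda)\otimes L(\mu)$ to have a summand which is not completely reducible (Proposition~\ref{prop:transfer}). Such tilting summands are then found by Littlewood--Richardson combinatorics and induction on $n$.

Section~\ref{sec:prelim} fixes notation and recalls the results that we need. In Section~\ref{sec:suff} we prove that \eqref{eq:main} is sufficient. The comparison with tilting modules is established in Section~\ref{sec:transfer}, and the required tilting summands are constructed in Section~\ref{sec:alcove}. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:nec}, \ref{sec:sym} and~\ref{sec:final}, respectively.

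\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Our general reference is \cite{Jantzen}. Complete reducibility is unaffected if we replace $\SL_n(k)$ by $G=\GL_n(k)$ and twist by powers of the determinant, and we do so freely. If $p=n$ then $C$ contains only the zero weight of $\SL_n(k)$, so we assume $p>n\geq2$ until Section~\ref{sec:final}.

The \emph{entries} of a weight $\xi\in\Z^n$ are the integers $x_i=x_i(\xi)=\xi_i+n-i$. A weight is \emph{regular} if its entries are distinct modulo $p$. Two weights are \emph{linked} if their entries have the same sum and the same multiset of residues modulo $p$. For dominant $\xi$, put
\[ w(\xi)=\xi_1-\xi_n,\qquad m^+(\xi)=\#\{i\mid\xi_i=\xi_1\},\qquad m^-(\xi)=\#\{i\mid\xi_i=\xi_n\}. \]
Thus $w=w(\lambda)$, $r=n-m^-(\lambda)$ and $r^*=n-m^+(\lambda)$. We write $\chi(\xi)$, $\nabla(\xi)$ and $T(\xi)$ for the Weyl character, the induced module and the indecomposable tilting module. If $\xi\in C$ then $L(\xi)=T(\xi)$ has character $\chi(\xi)$.

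From now on, $\lambda\in C$ is a non-zero partition with $\lambda_n=0$, and $\mu$ is regular and restricted. Two reductions will be used repeatedly.
\begin{itemize}
\item \emph{Duality} reflects the abacus and reverses the order of the labels of the beads. It preserves ascents and exchanges $r$ with $r^*$ and $\ell$ with $\ell^*$.
\item \emph{Truncation.} Write ${}'\xi$ and $\xi'$ for the $\GL_{n-1}$-weights obtained by deleting the first and the last coordinate of $\xi$. If $L(\lambda)\otimes L(\mu)$ is completely reducible, then so are $L({}'\lambda)\otimes L({}'\mu)$ and $L(\lambda')\otimes L(\mu')$, by \cite[Remark~4.13]{Gruber}. Up to a shift, truncation removes from the abacus the beads with label $1$, or those with label $n$.
\end{itemize}

\subsection{Translation functors}

Let $V$ be the natural module. There is a decomposition $V\otimes-=\bigoplus_{i\in\Z/p}F_i$ into exact functors, where
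\[F_i\chi(\xi)=\sum_{j\,:\,x_j(\xi)\equiv i}\chi(\xi+\varepsilon_j).\]
We have $F_iF_j\cong F_jF_i$ unless $i-j\equiv\pm1$. On a linkage class in which the residue $i$ occurs once and $i+1$ does not occur, $F_i$ is an equivalence onto another linkage class. The next result is from \cite{BK}; see also \cite[Proposition~5.20 and Section~7.5]{CR}.

\begin{Theorem}[Brundan--Kleshchev]\label{thm:BK}
Let $\xi$ be dominant. For $j=1,\ldots,n$ in turn, write $+$ if $x_j(\xi)\equiv i$ and $-$ if $x_j(\xi)\equiv i+1$. Repeatedly cancel adjacent pairs $-+$, and let $\varphi$ be the number of remaining signs $+$. Then $\varphi=\max\{t\mid F_i^tL(\xi)\neq0\}$. If $\varphi=1$ then $F_iL(\xi)\cong L(\xi+\varepsilon_j)$, where $j$ is the index of the remaining $+$. If $\varphi\geq2$ then $F_iL(\xi)$ is not completely reducible.
\end{Theorem}

Enumerate the beads of $\mu$ increasingly as $u=(u_m)_{m\in\Z}$, so that $u_{m+n}=u_m+p$. We call the index $m$ an \emph{ascent} if $(u_m,u_{m+1})$ is one, and a \emph{descent} otherwise. A \emph{configuration} is a map $v\colon\Z\to\Z$ with $v_{m+n}=v_m+p$. We think of it as placing bead $m$ at position $v_m$; beads whose indices agree modulo $n$ always move together. Let $\mu_v$ be the weight obtained from $\mu$ by adding $v_m-u_m$ to the coordinate $\lab(u_m)$, for $1\leq m\leq n$. The strictly increasing configurations correspond to the alcove of $\mu$. Its walls are given by $v_m=v_{m+1}$, and the upper walls correspond to the ascents.

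Write $\ch L(\mu)=\sum_y a_y\chi(y\cdot\mu)$, with $y$ in the affine Weyl group, and define the coherent continuation
\[\Theta(v)=\sum_y a_y\chi(y\cdot\mu_v).\]
Let $t_m$ be the permutation of $\Z$ exchanging $m+jn$ and $m+1+jn$ for all $j$. We regard weights as $n$-periodic sequences.

\begin{Lemma}\label{lem:theta}
Let $v$ be a configuration.
\begin{enumerate}
\item For every $G$-module $E$ we have $\ch E\cdot\Theta(v)=\sum_\gamma\dim E_\gamma\cdot\Theta(v+\gamma)$. Moreover, $F_i\Theta(v)$ is the sum of the $\Theta(v+\varepsilon_m)$ with $1\leq m\leq n$ and $v_m\equiv i$.
\item If $v$ is weakly increasing and $v_m<v_{m+1}$ for all descents $m$, then $\Theta(v)$ is a simple character.
\item Let $x$ be a product of permutations $t_j$. Translation $\theta_m$ through the $m$-th wall sends $\Theta(ux)$ to $\Theta(ux)+\Theta(ut_mx)$. If $v$ is weakly increasing, then translation from $\mu$ to $\mu_v$ sends $\Theta(ux)$ to $\Theta(vx)$.
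\item If $m$ is a descent then $\Theta(vt_m)=-\Theta(v)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from the same formulas for Weyl characters. Parts (2) and (3) follow from \cite[II.7.11--7.15]{Jantzen}, which also give $\theta_mL(\mu)=0$ for a descent $m$. This is (4) for $v=u$. Since $\mu$ has trivial stabilizer, the identity then holds for all $v$.
\end{proof}

\subsection{The degenerate affine Hecke algebra}

The degenerate affine Hecke algebra $H_d\supseteq k\mathfrak S_d$ acts on $V^{\otimes d}\otimes X$, naturally in the $G$-module $X$; see \cite{AS} and \cite[Section~7.5]{CR}. We shift its polynomial generators by a constant, so that the generalized eigenspace for a \emph{word} $\bi=(i_1,\ldots,i_d)\in(\Z/p)^d$ is $F_\bi X=F_{i_d}\cdots F_{i_1}X$. All our $H_d$-modules $S$ are finite-dimensional with eigenvalues in $\Z/p$, and $S[\bi]$ denotes a generalized eigenspace. The characters of the simple modules are linearly independent, and the character of an induced module is a shuffle product \cite[Section~5.3]{Kleshchev}.

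For a simple $H_d$-module $S$, let $\Phi_SX$ be the summand of $V^{\otimes d}\otimes X$ cut out by a primitive idempotent for $S$ in the image of $H_d$. It is zero if $S$ is not a module for this image. Let $d=|\lambda|$. All hook lengths of $\lambda$ are less than $p$, so the Young symmetrizer gives an idempotent $e_\lambda\in k\mathfrak S_d$ with $e_\lambda V^{\otimes d}\cong L(\lambda)$. Decomposing idempotents into primitive ones yields
\begin{equation}\label{eq:summands}
F_\bi X\cong\bigoplus_S(\Phi_SX)^{\oplus\dim S[\bi]},\qquad L(\lambda)\otimes X\cong\bigoplus_S(\Phi_SX)^{\oplus\dim e_\lambda S}.
\end{equation}

Let $v$ be a configuration with $v_m\geq u_m$ for all $m$ and $\sum_{m=1}^n(v_m-u_m)=d$. Let $M(v)$ be the $H_d$-module induced from the one-dimensional modules with words $(u_m,u_m+1,\ldots,v_m-1)$, for $1\leq m\leq n$. Then $\dim M(v)[\bi]$ counts the ways of moving the beads from $u$ to $v$ by unit steps, such that the $j$-th step starts at a position of residue $i_j$. Hence $\ch F_\bi L(\mu)=\sum_v\dim M(v)[\bi]\cdot\Theta(v)$. By \eqref{eq:summands} and linear independence of characters,
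\begin{equation}\label{eq:chPhi}
\ch\Phi_SL(\mu)=\sum_v[M(v):S]\cdot\Theta(v).
\end{equation}

\begin{Lemma}\label{lem:uncross}
Suppose that $m<m'$ and $v_m>v_{m'}$, and let $\tilde v$ be obtained from $v$ by exchanging the positions of the beads $m$ and $m'$. Then $[M(\tilde v):S]\geq[M(v):S]$ for all $S$.
\end{Lemma}
\begin{proof}
Since induction is exact, we need only consider these two beads. Exchange them at their first meeting. This shows that $\ch M(\tilde v)-\ch M(v)$ counts the motions from $u$ to $\tilde v$ in which they never meet. These are the standard tableaux of a skew shape with two rows. So the difference is the character of a reduction modulo $p$ of the seminormal module for that shape.
\end{proof}

\section{A sufficient condition for complete reducibility}\label{sec:suff}

Cut $\Z$ between $a$ and $a+1$ for every ascent $a$, and call the resulting intervals \emph{pieces}. The pieces $J$ in one period define a Levi subgroup $H=\prod_J\GL_{|J|}(\C)$ of $\GL_n(\C)$. A configuration $v$ which increases strictly on each piece defines a simple $H$-module $N(v)$: the entries of its highest weight on the factor $J$ are the $v_m$ with $m\in J$. Put
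\[c(v)=[L_\C(\lambda)\otimes N(u):N(v)],\]
a multiplicity in characteristic zero. Lemma~\ref{lem:theta}(1) and (4) and the Brauer--Klimyk formula give
\begin{equation}\label{eq:klimyk}
\ch\big(L(\lambda)\otimes L(\mu)\big)=\sum_vc(v)\,\Theta(v).
\end{equation}

In this section we assume \eqref{eq:main} for all ascents; $\lambda$ may be a multiple of $\omega_1$ or $\omega_{n-1}$. Consider an ascent $a$ with $\delta=w-g>0$. Then $\ell,\ell^*<n$, since otherwise $g=p-n+1>w$.
\begin{itemize}
\item If $\delta\leq\ell-r$, we say that $a$ has \emph{type I}, and call the beads $a+1,\ldots,a+\delta$ \emph{frozen}.
\item Otherwise $\delta\leq\ell^*-r^*$. We say that $a$ has \emph{type II}, and call the beads $a-\delta+1,\ldots,a$ \emph{frozen}.
\end{itemize}

\begin{Lemma}\label{lem:frozen}
Suppose that $c(v)\neq0$. Then $u_m\leq v_m\leq u_m+w$ for all $m$.
\begin{enumerate}
\item If $a$ has type I, then its frozen beads satisfy $v_j=u_j$. For $m\leq a$, every integer in $[u_{a+1},v_m]$ equals $v_j=u_j$ for some $a<j\leq a+\ell$.
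\item If $a$ has type II, then its frozen beads satisfy $v_j=u_j+w$. For $m>a$, every integer in $[v_m,u_a+w]$ equals $v_j=u_j+w$ for some $a-\ell^*<j\leq a$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In a highest weight vector of $N(v)\subseteq L_\C(\lambda)\otimes N(u)$, the coefficient of the highest weight vector of $N(u)$ is a non-zero vector $e\in L_\C(\lambda)$ of weight $v-u$. This proves the first claim.

Let $a$ have type I. The highest weight of $N(u)$ is a character of the subgroup $\GL_\ell(\C)$ belonging to the beads $a+1,\ldots,a+\ell$. Therefore $e$ is a highest weight vector for this subgroup, and $(v_{a+\ell}-u_{a+\ell},\ldots,v_{a+1}-u_{a+1})$ is a partition with at most $r$ non-zero parts. So the first $\delta\leq \ell-r$ of these beads do not move. If $v_a=u_a+w$, then $e$ lies in a $\GL_{n-1}(\C)$-submodule of highest weight ${}'\lambda$. In that case there are at most $r-1$ non-zero parts, and bead $a+\delta+1$ does not move either. For $m\leq a$ we have $v_m\leq u_a+w=u_{a+1}+\delta$, with equality only if $m=a$. This proves (1), and (2) is dual.
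\end{proof}

Say that bead $j$ is \emph{blocked} in a configuration $v$ if $j$ is a descent and $v_{j+1}=v_j+1$.

\begin{Lemma}\label{lem:step}
Suppose that $\Theta(v)$ is zero or a simple character, and that every bead $j\neq m$ with $v_j=v_m$ is blocked. Then $\Theta(v+\varepsilon_m)=F_{v_m}\Theta(v)$, and this is zero or a simple character.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:theta}(4), advancing a blocked bead gives a configuration on which $\Theta$ vanishes. Hence $F_{v_m}\Theta(v)=\Theta(v+\varepsilon_m)$ and $F_{v_m}^2\Theta(v)=0$. Now apply Theorem~\ref{thm:BK}.
\end{proof}

\begin{Proposition}\label{prop:sufficient}
Suppose that \eqref{eq:main} holds for all ascents. If $c(v)\neq0$ then $\Theta(v)=\ch L_v$, where $L_v$ is simple or zero, and different such $v$ give different linkage classes. Consequently
\[L(\lambda)\otimes L(\mu)\cong\bigoplus_vL_v^{\oplus c(v)}.\]
\end{Proposition}
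\begin{proof}
Suppose first that ascents of both types occur. Consider the $\ell$ beads following one of type I and the $\ell^*$ beads preceding one of type II. As $\ell+\ell^*>r+r^*\geq n$, these two runs overlap modulo $n$. Each is a maximal run of adjacent beads with decreasing labels, so they coincide and form a piece. It follows that there is just one ascent of each type per period. This piece has at most $2\ell-n<\ell$ frozen beads. Thus, whichever types occur, every piece contains a bead which is not frozen.

Let $c(v)\neq0$. We claim that $v$ is weakly increasing on the beads which are not frozen. It suffices to compare two such beads $m\leq a<m'$ in the pieces adjacent to an ascent $a$. By the definition of frozen beads $u_{m'}-u_m\geq w$, so indeed $v_m\leq v_{m'}$. The positions of the frozen beads do not depend on $v$. A weakly increasing periodic sequence is determined by the residues and the sum of its terms in a period. So $v$ is determined by its linkage class.

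We next show that $\Theta(v)$ is simple or zero. If there are no frozen beads, this is Lemma~\ref{lem:theta}(2).

Suppose that only type I occurs, and let $0$ be an ascent of that type. Move the beads $m=n,n-1,\ldots,1$ in turn from $u_m$ to $v_m$ by unit steps. We check that Lemma~\ref{lem:step} applies when bead $m$ is at a position $z$ with $u_m\leq z<v_m$. Let $j\neq m$ be a bead at $z$. Then $|j-m|<n$ because $w<p$, and $j\notin[1,m)$ because these beads have not moved.
\begin{itemize}
\item If $j\leq0$ then $v_j=z\geq u_m$. Lemma~\ref{lem:frozen}(1) gives $v_m=u_m$, a contradiction.
\item If $m<j\leq n$ then $v_j=z<v_m$, so $j$ is frozen. It is blocked by Lemma~\ref{lem:frozen}(1).
\item If $j>n$ then $u_{n+1}\leq z<v_m$, and $j$ is blocked by Lemma~\ref{lem:frozen}(1) for the ascent $n$.
\end{itemize}
The case where only type II occurs is dual.

Finally, suppose that $0$ has type I and $\ell$ has type II, and let $u_1=0$. Then $v_1=0$, $v_\ell=\ell-1+w$ and $v_{\ell+1}\leq\cdots\leq v_n$. Since $w\leq p-n$, there is a strictly increasing configuration $\tilde v$ which agrees with $v$ on $[1,\ell]$, and $\Theta(\tilde v)$ is simple. Starting from $\tilde v$, first move the beads $m\in(\ell,n]$ with $\tilde v_m<v_m$ up to $v_m$, in decreasing order of $m$. Then move those with $\tilde v_m>v_m$ down to $v_m$, in increasing order of $m$. Throughout, the beads $\ell+1,\ldots,n$ stay in the interval $[\ell,p+\ell-1]$, and none of them leaves a position occupied by another one of them. So a bead which shares its position with the moving bead belongs to a translate of the piece $[1,\ell]$. By Lemma~\ref{lem:frozen}, we can apply Lemma~\ref{lem:step} to each upward step and its dual to each downward step.

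By \eqref{eq:klimyk}, each linkage component of the tensor product has only one composition factor up to isomorphism. Simple modules have no self-extensions \cite[II.2.12]{Jantzen}, so the decomposition follows.
\end{proof}

Applying Theorem~\ref{thm:BK} along the steps in this proof decides whether $L_v=0$, and otherwise gives the highest weight of $L_v$.

\section{Tilting modules and non-semisimple summands}\label{sec:transfer}

\begin{Definition}
Given an ascent of $\mu$, renumber and shift the beads so that it is $(u_0,u_1)$ and $u_1=0$. Its \emph{companion} is the weight $\kappa\in C$ with entries $u_n>\cdots>u_1$.

A regular dominant weight $\tau\notin C$ is \emph{of the first kind} if $x_2-x_n<p$, and \emph{of the second kind} if $x_1-x_{n-1}<p$.
\end{Definition}

The proof of the next lemma is the Mackey argument used for semicuspidal decompositions; compare \cite[Section~2]{TW}.

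\begin{Lemma}\label{lem:simple}
Let $\kappa\in C$ with $\kappa_n=0$, and let $T(\tau)$ be a direct summand of $V^{\otimes d}\otimes L(\kappa)$. Then there is a unique simple $H_d$-module $S$ such that $T(\tau)$ is a direct summand of $\Phi_SL(\kappa)$.
\end{Lemma}
\begin{proof}
Let $S$ be the multiplicity space of $T(\tau)$, that is, the space of homomorphisms $T(\tau)\to V^{\otimes d}\otimes L(\kappa)$ modulo those which are not split injective. It suffices to show that the $H_d$-module $S$ is simple.

Put $m=|\kappa|$. The map $k\mathfrak S_{m+d}\to\End_G(V^{\otimes(m+d)})$ is surjective \cite{DP}. Hence the multiplicity space $D$ of $T(\tau)$ in $V^{\otimes(m+d)}$ is a simple module for $k\mathfrak S_{m+d}$, and so for $H_{m+d}$. As $\kappa$ is a $p$-core, its block component in $V^{\otimes m}$ is $S^\kappa\otimes L(\kappa)$, where $S^\kappa$ is the Specht module. Let $\beta\in\Z^{\Z/p}$ be the residue content of $\kappa$. Then the sum of the spaces $D[\bi]$ for which the first $m$ letters of $\bi$ have content $\beta$ is the $H_m\otimes H_d$-module $S^\kappa\boxtimes S$.

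Let $S_0\subseteq S$ be a simple submodule. Then $D$ is a quotient of the module induced from $S^\kappa\boxtimes S_0$. Consider a shuffle of words of $S^\kappa$ and $S_0$ whose first $m$ letters have content $\beta$. Let $\gamma$ be the content of those among these $m$ letters which come from $S_0$. Then $\beta-\gamma$ and $\beta+\gamma$ are contents of initial segments of words of $D$, hence contents of partitions.

With the usual normalization of residues, a partition of content $\alpha$ has $p$-weight $\alpha_0-\frac12\sum_i(\alpha_i-\alpha_{i+1})^2$; see \cite{Fayers}. This vanishes for $\alpha=\beta$. The $p$-weights for $\beta-\gamma$ and $\beta+\gamma$ are non-negative and add up to $-\sum_i(\gamma_i-\gamma_{i+1})^2$, so $\gamma$ is constant. Then the $p$-weight for $\beta-\gamma$ is $-\gamma_0$, so $\gamma=0$. Thus only the trivial shuffle contributes, and $\dim S\leq\dim S_0$.
\end{proof}

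We can now compare $L(\lambda)\otimes L(\mu)$ with a tilting module. In case (ii) below, this is a tilting module for a smaller group.

\begin{Proposition}\label{prop:transfer}
Let $(u_0,u_1)$ be an ascent with $u_1=0$, and consider one of the following situations.
\begin{enumerate}
\item[(i)] $\bar n=n$ and $\bar\kappa$ is the companion of the ascent.
\item[(ii)] $2\leq\ell\leq n-2$, there is a bead at position $\ell$, and $\lambda_{n-1}=0$. Here $\bar n=n-1$, and $\bar\kappa$ is the $\GL_{\bar n}$-weight whose entries are those of the companion other than $\ell$.
\end{enumerate}
Suppose that the $\GL_{\bar n}$-module $L(\lambda)\otimes L(\bar\kappa)$ has a direct summand $T(\tau)$ with $\tau$ of the first kind. In case (ii), suppose also that $x_1(\tau)<p+\ell$. Then $L(\lambda)\otimes L(\mu)$ is not completely reducible.
\end{Proposition}
\begin{proof}
In case (ii), the bead at position $\ell$ is bead $\ell+1$, and the index $\ell$ is an ascent. Call this bead and its translates \emph{hidden}. The other beads, which are those of $\bar\kappa$, are \emph{visible}. In case (i), all beads are visible.

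Let $v$ be the configuration which fixes the hidden beads and places the visible beads among $1,\ldots,n$ at the entries of $\tau$, in increasing order. As $\tau$ contains $\bar\kappa$, we have $v_m\geq u_m$ for all $m$. Since $\tau$ is of the first kind and $x_1(\tau)<2p$, the order of the visible beads changes only in one way: bead $0$ overtakes the beads $1,\ldots,i$, for some $1\leq i<\bar n$, and likewise for its translates.

In case (ii), let $\ell-j+1,\ldots,\ell$ be the beads which reach or pass bead $\ell+1$, where $j\geq0$. Since $v_i<v_0<\ell$, the sets $\{0,\ldots,i\}$ and $\{\ell-j+1,\ldots,\ell+1\}$ are disjoint modulo $n$. In case (i), put $j=0$.

\smallskip
\emph{Step 1: A motion from $u$ to $v$.} We move the visible beads by unit steps, ignoring the hidden ones. Call a bead \emph{unfinished} if it has not reached its destination. Whenever an unfinished bead has an empty position in front of it, we advance such a bead.

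Suppose that this is impossible and that some bead is unfinished. If an unfinished bead is directly behind a bead which it does not have to overtake, then the latter is unfinished too. There is an empty position, so bead $0$ must be unfinished and directly behind a bead which it has to overtake. For the same reason, all beads in the maximal run of adjacent beads in front of bead $0$ are finished. The destination of bead $0$ therefore lies beyond this run. We move it through the run to the first empty position.

This procedure ends at $v$. Let $\bi$ be the word of residues of its steps.

Now take the hidden beads into account. Any other motion with word $\bi$ arises by choosing, at each step from a doubly occupied position, which of the two beads moves. Let $\bar v$ be the weakly increasing rearrangement of $v$, so that $v=\bar vx$ with
\[x=(t_{i-1}\cdots t_1t_0)(t_{\ell-j+1}\cdots t_{\ell-1}t_\ell).\]
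If bead $\ell-j+1$ ends on the hidden bead, then $t_{\ell-j+1}$ fixes $\bar v$ and we omit this factor from $x$. The motions with word $\bi$ end at the configurations $\bar vy$, where $y$ runs through the subexpressions of $x$. The factors of $x$ are distinct, so each of these configurations arises exactly once.

\smallskip
\emph{Step 2: $F_\bi L(\mu)$ is a direct summand of $L(\lambda)\otimes L(\mu)$.} For the visible beads alone, the same description holds with $x=t_{i-1}\cdots t_0$. Only the full expression sends $0$ to $i$. So $\ch F_\bi L(\bar\kappa)$ is $\chi(\tau)$ plus Weyl characters with smaller first entry. As $F_\bi L(\bar\kappa)$ is tilting, it has $T(\tau)$ as a direct summand.

Let $S$ be the simple module given by Lemma~\ref{lem:simple} for $\bar\kappa$ and $\tau$. By \eqref{eq:summands}, we have $S[\bi]\neq0$ and $e_\lambda S\neq0$. Hence $\Phi_SL(\mu)$ is a direct summand both of $F_\bi L(\mu)$ and of $L(\lambda)\otimes L(\mu)$.

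In formula \eqref{eq:chPhi} for $\bar\kappa$, only end points of motions with word $\bi$ can contribute. Since $\chi(\tau)$ occurs, we get $[M(v):S]\neq0$. Here we use that the hidden beads do not move, so that $M(v)$ is the same module for both groups. Every subexpression $y$ of $x$ lies below $x$ in the Bruhat order, so it is reached from $x$ by successively exchanging inverted pairs. Lemma~\ref{lem:uncross} gives $[M(\bar vy):S]\neq0$ for all such $y$. Now Step~1 and \eqref{eq:chPhi} for $\mu$ show that $\Phi_SL(\mu)$ and $F_\bi L(\mu)$ have the same character. They are therefore isomorphic.

\smallskip
\emph{Step 3: $F_\bi L(\mu)\neq0$.} By Step~1 and Lemma~\ref{lem:theta}(3), the translate to $\mu_{\bar v}$ of
\[\psi=(\theta_{i-1}\cdots\theta_0)(\theta_{\ell-j+1}\cdots\theta_\ell)\ch L(\mu)\]
is $\ch F_\bi L(\mu)$, or twice this character if a factor of $x$ was omitted. It suffices to show that $\psi\neq0$. Indeed, either $\mu_{\bar v}$ is regular, or it lies on the wall with index $\ell-j+1$ only; and translation onto that wall is injective on the image of $\theta_{\ell-j+1}$.

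We have $\theta_0\ch L(\mu)\neq0$ because $0$ is an ascent. In case (ii) we also have $\theta_0\theta_\ell\ch L(\mu)\neq0$, since by Lemma~\ref{lem:theta}(2) and (3) its translate onto both walls is four times a simple character. The two bracketed products commute. Moreover, $\theta_m\phi\neq0$ implies $\theta_{m\pm1}\theta_m\phi\neq0$ for $n\geq3$. To see this, note that $s=\theta_m-1$ and $t=\theta_{m\pm1}-1$ define an action of $\mathfrak S_3$, and that
\[(1+s)(1+t)(1+s)=(1+s)+\textstyle\sum_{\sigma\in\mathfrak S_3}\sigma\]
has the same kernel as $1+s$ over $\mathbb Q$. Induction on $i$ and $j$ gives $\psi\neq0$.

\smallskip
\emph{Step 4: $F_\bi L(\mu)$ is not completely reducible.} Put $y=v_i$. Bead $i$ is finished when it is overtaken. From that moment on, the module obtained from $L(\mu)$ has the form $F_{z-1}\cdots F_{y+1}F_yY$, where $z$ is the current position of bead $0$. Indeed, a step of bead $0$ extends this word. A step of any other bead has a residue outside $[y-1,z]$, so its functor commutes with $F_y,\ldots,F_{z-1}$.

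At the end, $Y$ lies in a linkage class in which the residue $y$ occurs twice and $y+1,\ldots,z$ do not occur. By Step~3, $Y$ has a simple submodule $L$, and $F_yL$ is not completely reducible by Theorem~\ref{thm:BK}. The remaining functors $F_{y+1},\ldots,F_{z-1}$ act as equivalences. This completes the proof.
\end{proof}

\section{Some results about the fundamental alcove}\label{sec:alcove}

For $\lambda,\kappa\in C$, define
\begin{gather*}
\delta(\lambda,\kappa)=w(\lambda)+w(\kappa)+n-1-p,\\
f(\lambda,\kappa)=m^-(\lambda)+m^-(\kappa)-n,\qquad f^*(\lambda,\kappa)=m^+(\lambda)+m^+(\kappa)-n.
\end{gather*}
We abbreviate these by $\delta$, $f$ and $f^*$. The same notation is used for $\GL_{n-1}$, with $n$ replaced by $n-1$. Since $w(\lambda),w(\kappa)\leq p-n$, we have
\begin{equation}\label{eq:width}
w(\lambda)\geq\delta+1\qquad\text{and}\qquad w(\kappa)\geq\delta+1.
\end{equation}
We normalize $\lambda_n=\kappa_n=0$, and call a dominant weight $\nu$ a \emph{constituent} if $\chi(\nu)$ occurs in $\chi(\lambda)\chi(\kappa)$. All entries of constituents lie in $[0,2p)$.

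We say that $(\lambda,\kappa)$ is \emph{obstructed} if $L(\lambda)\otimes L(\kappa)$ has a direct summand $T(\tau)$ with $\tau$ of the first or second kind. Suppose that $\nu\notin C$ is a regular constituent, and let $\tau\geq\nu$ be maximal among the constituents linked to $\nu$. Then $\tau\notin C$, and $T(\tau)$ is a direct summand. To control $\tau$ we use the following observation:
\begin{equation}\label{eq:floor}
\text{for each $t\in\Z$, the sum }\textstyle\sum_i\lfloor(x_i-t)/p\rfloor\text{ is constant on linkage classes.}
\end{equation}
In particular, if $x_2(\nu)<p$ then $x_2(\tau)<p$, and $\tau$ is of the first kind.

We construct constituents column by column. The triples with non-zero Littlewood--Richardson coefficient are closed under addition \cite{Zelevinsky}. For $1\leq b,c\leq n-1$, the product $\chi(\omega_b)\chi(\omega_c)$ contains $\chi(\omega_e+\omega_{b+c-e})$ whenever $\max(b,c)\leq e\leq\min(n,b+c)$. Here $\omega_0=0$ and $\omega_n=\det$. So we may start from $\lambda+\kappa$, choose disjoint \emph{pairs} consisting of a column of $\lambda$ and a column of $\kappa$, and apply one of the following operations to each pair of lengths $(b,c)$.
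\begin{itemize}
\item \emph{Merging}, with $e=\min(n,b+c)$. This lowers $w$ by $1$, or by $2$ if $b+c=n$. It raises the last coordinate by $1$ if $b+c\geq n$, and preserves it otherwise.
\item \emph{Almost merging}, with $e=\min(n,b+c)-1$. This preserves $w$ and the last coordinate. It produces a column of length $1$ if $b+c\leq n$, and a column of length $n-1$ if $b+c\geq n$.
\end{itemize}
Note that $x_1-x_n=p+\delta$ for $\lambda+\kappa$. The two longest columns have total length $n-f$, and the two shortest have total length $n+f^*$.

\begin{Lemma}\label{lem:fpositive}
If $1\leq f<\delta$, then $L(\lambda)\otimes L(\kappa)$ has a direct summand $T(\tau)$ with $\tau$ of the first kind.
\end{Lemma}
\begin{proof}
Form $\min\{w(\lambda),w(\kappa)\}$ pairs, one of which consists of the longest columns. Merge $\delta-f$ pairs, including that one, and almost merge the others. The resulting constituent $\nu$ has exactly $n-f$ non-zero parts, so $f$ is not an entry. Also $x_1(\nu)=p+f$. Each pair yields at most one column of length at least $2$, so $\nu_2\leq p-n$ and $x_2(\nu)<p$. Thus $\nu$ is regular and not in $C$, and \eqref{eq:floor} applies.
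\end{proof}

\begin{Lemma}\label{lem:regular}
If $n\geq3$, $\delta\geq1$ and $f,f^*\leq0$, then there is a regular constituent outside $C$.
\end{Lemma}
\begin{proof}
By \eqref{eq:width} we can choose $\delta+1$ pairs, one made of longest and another made of shortest columns. Almost merging these two produces columns of lengths $n-1$ and $1$. By merging some of the other $\delta-1$ pairs we can lower $w$ by exactly $\delta-1$, unless $\delta$ is even and all these pairs have total length $n$. In that case, merge $(\delta-2)/2$ of them and almost merge one more.

We obtain a constituent $\nu$ with $x_1-x_n=p+e$, where $e\in\{1,2\}$, and with $\nu_1-\nu_2\geq e$ and $\nu_{n-1}-\nu_n\geq e$. All other differences of entries are less than $p$, so $\nu$ is regular.
\end{proof}

\begin{Lemma}\label{lem:degenerate}
If $f\leq0$, $\delta(\lambda',\kappa')\geq1$ and $f(\lambda',\kappa')\geq1$, then $(\lambda,\kappa)$ is obstructed. The same holds if $f^*\leq0$, $\delta({}'\lambda,{}'\kappa)\geq1$ and $f^*({}'\lambda,{}'\kappa)\geq1$.
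\end{Lemma}
\begin{proof}
By duality it suffices to prove the first claim. Call a column \emph{short} if its length is less than $n-1$. As $f(\lambda',\kappa')\geq1$, a pair of short columns has total length at most $n-2$. As $f\leq0$, not all columns are short, so $m=\max\{\lambda_{n-1},\kappa_{n-1}\}\geq1$.

Let $s=\min\{w(\lambda'),w(\kappa')\}$ be the largest possible number of disjoint short pairs. From $\delta(\lambda',\kappa')\geq1$ we get $s\geq3$ and $\delta\geq3$. By \eqref{eq:width}, $\delta\leq s+m-1$. So we can choose $\delta$ pairs, of which at least two are short and at most $m-1$ are not. Almost merge one short pair. Since another short pair remains, we can lower $w$ by exactly $\delta-1$ by merging some of the other pairs. This gives a constituent $\nu$ with
\[x_1-x_n=p+1,\qquad\nu_1>\nu_2,\qquad\nu_n\leq m-1.\]
Every constituent $\tau$ contains $\lambda$ and $\kappa$, so $\tau_{n-1}\geq m$. In particular $\nu_{n-1}>\nu_n$, and $\nu$ is regular.

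Apply \eqref{eq:floor} with $t=\nu_n+2$. For $\nu$ the sum is $-1$. For any constituent $\tau$, the first $n-1$ terms are non-negative and the last is at least $-1$. If $\tau$ is linked to $\nu$, then the first $n-1$ terms vanish, so $x_1(\tau)-x_{n-1}(\tau)<p$.
\end{proof}

\section{Necessary conditions for complete reducibility}\label{sec:nec}

Let $\kappa$ be the companion of an ascent $(u_0,u_1)$. Then $\delta(\lambda,\kappa)=w-g$. The numbers $m^-(\kappa)$ and $m^+(\kappa)$ are the lengths of the runs of adjacent beads beginning at $u_1$ and ending at $u_0$. We first prove a weak form of \eqref{eq:main}, in which the labels on these runs are ignored.

\begin{Proposition}\label{prop:weak}
Suppose that $L(\lambda)\otimes L(\mu)$ is completely reducible, and let $\kappa$ be the companion of an ascent. Then $\delta\leq\max\{0,f,f^*\}$.
\end{Proposition}
\begin{proof}
We use induction on $n$. The inequality also holds for $\lambda=0$, since then $\delta<0$. If $n=2$, then $\kappa=\mu$ up to a twist, and $\delta\geq1$ would mean that $\lambda+\mu$ is not restricted. This contradicts \cite[Theorem~A]{Gruber}.

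Let $n\geq3$ and suppose that $\delta>\max\{0,f,f^*\}$. By Proposition~\ref{prop:transfer}(i) and its dual, $(\lambda,\kappa)$ is not obstructed. Lemma~\ref{lem:fpositive} and its dual give $f,f^*\leq0$. By Lemma~\ref{lem:regular}, there is a regular constituent $\tau\notin C$ which is of neither kind. That is,
\begin{equation}\label{eq:deep}
x_2(\tau)-x_n(\tau)>p\qquad\text{and}\qquad x_1(\tau)-x_{n-1}(\tau)>p.
\end{equation}

Suppose that $\lab(u_0)\neq1$. Then $(u_0,u_1)$ is also an ascent of ${}'\mu$. Its companion $\bar\kappa$ arises from $\kappa$ by removing an entry other than the first and the last. Hence $m^\pm(\bar\kappa)\leq m^\pm(\kappa)$ and
\[\bar\delta:=\delta({}'\lambda,\bar\kappa)=\lambda_2+\kappa_1+n-1-p.\]
Weyl's inequality $\tau_2\leq\lambda_2+\kappa_1$ and \eqref{eq:deep} give $\bar\delta\geq2$. Since $f({}'\lambda,\bar\kappa)\leq f+1\leq1$, induction gives $f^*({}'\lambda,\bar\kappa)\geq2$. Therefore $m^+({}'\lambda)+m^+(\kappa)\geq n+1$, and in particular $\kappa_1=\kappa_2$. It follows that $\delta({}'\lambda,{}'\kappa)=\bar\delta-1\geq1$ and $f^*({}'\lambda,{}'\kappa)\geq1$. This contradicts Lemma~\ref{lem:degenerate}.

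So $\lab(u_0)=1$, and dually $\lab(u_1)=n$. Now $(u_{-1},u_1)$ is an ascent of ${}'\mu$ and $(u_0,u_2)$ is an ascent of $\mu'$. Up to twists, their companions are ${}'\kappa$ and $\kappa'$. Put $\delta_1=\delta({}'\lambda,{}'\kappa)$ and $\delta_2=\delta(\lambda',\kappa')$. Induction and Lemma~\ref{lem:degenerate} give
\[\delta_1\leq\max\{0,f+1\}\leq1\qquad\text{and}\qquad\delta_2\leq\max\{0,f^*+1\}\leq1.\]
On the other hand, \eqref{eq:deep} and $\tau\leq\lambda+\kappa$ give
\[2\leq(x_1+x_2-x_{n-1}-x_n)(\tau)-2p\leq\delta_1+\delta_2.\]
So equality holds throughout, and $f=f^*=0$. This means that $\lambda$ is a multiple of $\omega_b$ and $\kappa$ is a multiple of $\omega_{n-b}$, for some $b$. As $\delta_1\geq1$, neither ${}'\lambda$ nor ${}'\kappa$ is zero, so $2\leq b\leq n-2$. Equality then forces $\tau_1=\tau_2=\lambda_1+\kappa_1$ and $\tau_{n-1}=\tau_n=0$. Hence $x_2(\tau)-x_{n-1}(\tau)=p+\delta_1-1=p$, which contradicts the regularity of $\tau$.
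\end{proof}

It remains to take the labels into account. This is where symmetric powers have to be excluded.

\begin{Proposition}\label{prop:strong}
Suppose that $L(\lambda)\otimes L(\mu)$ is completely reducible and that $r\geq2$. If the companion $\kappa$ of an ascent satisfies $1\leq\delta\leq f$, then $\delta\leq\ell-r$.
\end{Proposition}
\begin{proof}
Let the ascent be $(u_0,u_1)$ with $u_1=0$, and put $q=m^-(\kappa)$. Then $f=q-r$, and $\kappa\neq0$ by \eqref{eq:width}. So
\begin{equation}\label{eq:q}
r+\delta\leq q\leq n-1.
\end{equation}
Suppose that $\delta>\ell-r$. Then $\ell<q$, so the positions $(\ell-1,\ell)$ form an ascent.

\smallskip
\emph{Case 1: $\ell=1$.} Choose such an example with $n$ minimal. We have $\lab(u_0)<\lab(0)<\lab(1)$, so $(u_0,u_1)$ is an ascent of $\mu'$. By \eqref{eq:q}, passing from $\lambda$ to $\lambda'$ changes neither $w$ nor $r$. So $\delta$ is unchanged. We have $f^*\leq r+(n-q)-n\leq-1$, and truncation increases $f^*$ by at most one. Thus Proposition~\ref{prop:weak} shows that $1\leq\delta\leq f$ still holds after truncation. In particular there is still a bead at position $1$, and we have a smaller example. This is a contradiction.

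\smallskip
If $\ell\geq2$, then we are in situation (ii) of Proposition~\ref{prop:transfer}, with $\bar n=n-1$ and
\[\bar\kappa=\kappa+\omega_{\bar n-\ell},\qquad\delta(\lambda,\bar\kappa)=\delta,\qquad f(\lambda,\bar\kappa)=\ell-r.\]
We obtain a contradiction by finding a summand $T(\tau)$ of $L(\lambda)\otimes L(\bar\kappa)$ with $\tau$ of the first kind and $x_1(\tau)<p+\ell$.

\smallskip
\emph{Case 2: $\delta<\ell$.} All constituents satisfy $x_1\leq p+\delta$, so any summand of the first kind will do. If $\ell>r$, use Lemma~\ref{lem:fpositive}.

If $\ell\leq r$, form as many pairs as possible, one of which consists of the longest columns. That pair has total length at least $\bar n$. By \eqref{eq:q}, the others have total length at most $r+n-q\leq\bar n+1-\delta$. Merge $\delta-1$ of the others, and almost merge all remaining pairs. The resulting constituent $\nu$ satisfies
\[\nu_{\bar n}=0<\nu_{\bar n-1},\qquad x_1(\nu)=p+1,\qquad\nu_2\leq p-\bar n+1.\]
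So $\nu$ is regular, $\nu\notin C$ and $x_2(\nu)<p$. Now apply \eqref{eq:floor}.

\smallskip
\emph{Case 3: $2\leq\ell\leq\delta$.} We first apply Proposition~\ref{prop:weak} to the ascent $(\ell-1,\ell)$. For this ascent the value of $\delta$ is $w-1\geq1$, and the value of $f$ is $q-\ell-r$. The value of $f^*$ is at most $r-(q-\ell)\leq\ell-\delta\leq0$. Hence $q-\ell-r\geq1$, that is,
\begin{equation}\label{eq:room}
r+(n-q)\leq\bar n-\ell.
\end{equation}

Put $K=p-n+\ell$. We compute with Schur functions. The partition $(K-1,\kappa)$ has $g+\ell-2$ columns of length $1$ and $\kappa_1\geq\delta+1$ longer columns, while $\lambda$ has $g+\delta$ columns. Combine them as follows, using Pieri's rule.
\begin{itemize}
\item A column of $\lambda$ of length $r\geq2$ and a column of length $c\geq2$ give $\omega_{r+c-2}+\omega_2$.
\item Each of $\ell-2$ further columns of $\lambda$ is combined with a column of length $c\geq2$ and a column of length $1$. If its length is $b$, this gives $\omega_{b+c-1}+\omega_2$.
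\item Each of $g$ further columns of $\lambda$ is stacked on a column of length $1$.
\item Each of the remaining $\delta-\ell+1$ columns of $\lambda$ is stacked on a longer column.
\end{itemize}
The result has $K$ columns, all of length at least $2$, and at least $\ell-1$ of them have length $2$. So it is of the form $(K,\eta)$, with $\eta_1=K$ and $\eta_2\leq p-n+1$. By \eqref{eq:room}, $\eta$ has at most $\bar n-\ell$ parts. Thus $s_\lambda$ occurs in $s_{(K,\eta)/(K-1,\kappa)}$.

Define
\[\tau=\eta+\omega_{\bar n-\ell+1}\qquad\text{and}\qquad\sigma=\eta+\omega_{\bar n-\ell}+\omega_1.\]
Then $s_{\tau/\bar\kappa}=s_{\eta/\kappa}\,s_1$ and $s_{\sigma/\bar\kappa}=s_{(\eta+\omega_1)/\kappa}$. In a tableau for the first product, compare the entry of the isolated box with the last entry of the first row. This gives
\[s_{\tau/\bar\kappa}-s_{\sigma/\bar\kappa}=s_{(K,\eta)/(K-1,\kappa)}.\]
Hence $\chi(\tau)$ has larger multiplicity than $\chi(\sigma)$ in $\chi(\lambda)\chi(\bar\kappa)$.

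We have $x_1(\tau)=p+\ell-1$ and $x_2(\tau)<p$, and the smallest entries of $\tau$ are $0,\ldots,\ell-2,\ell$. So $\tau$ is regular and of the first kind. A constituent linked to $\tau$ has exactly one entry $p+z\geq p$, and it is determined by $z$. For $z=\ell$ we get $\sigma$. For $z>\ell$, the weight has the entries $0,\ldots,\ell$ and so does not contain $\bar\kappa$. Thus $\sigma$ is the only possible constituent above $\tau$ in its linkage class.

Finally, $\sigma$ is the reflection of $\tau$ in an upper wall of its alcove. So $T(\sigma)$ is a summand of the translate of $T(\tau)$ through that wall, and $\nabla(\tau)$ occurs at most once in a good filtration of $T(\sigma)$. Therefore $T(\tau)$ is a summand of $L(\lambda)\otimes L(\bar\kappa)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Sufficiency is Proposition~\ref{prop:sufficient}. Conversely, suppose that the tensor product is completely reducible, and consider an ascent with $\delta=w-g\geq1$. By Proposition~\ref{prop:weak}, $\delta\leq f$ or $\delta\leq f^*$. The hypothesis on $\lambda$ says that $r,r^*\geq2$. So Proposition~\ref{prop:strong} or its dual gives \eqref{eq:main}.
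\end{proof}

\section{Results for symmetric powers}\label{sec:sym}

In this section $\lambda=w\omega_1\in C$, so that $L(\lambda)=S^wV$. A \emph{pattern} is a triple $y_1<y_2<y_3\leq y_1+w$ with strictly increasing labels.

\begin{Lemma}\label{lem:pattern}
The abacus of $\mu$ contains a pattern if and only if $F_z^2F_{z-1}\cdots F_yL(\mu)\neq0$ for some integers $y\leq z<y+w$. In that case, $y$ is the lower bead of an ascent $(y,y')$ and $z\geq y'$.
\end{Lemma}
\begin{proof}
Apply $F_y,F_{y+1},\ldots$ to $L(\mu)$, using Theorem~\ref{thm:BK}. We may assume that $y$ is a bead. This bead moves towards the next bead $y'$, and $\varphi\leq1$ at each of these steps. If $\lab(y)>\lab(y')$, then the step onto $y'$ gives zero. Otherwise we obtain a simple module with two beads at $y'$.

Suppose that we have a simple module with two beads at $z$, with labels $\alpha<\beta$, and let $\gamma=\lab(z+1)$. If $\gamma>\beta$ then $\varphi=2$. Otherwise $\varphi=1$. The two beads which then occupy $z+1$ have labels $(\alpha,\gamma)$ if $\gamma>\alpha$, and $(\gamma,\beta)$ if $\gamma<\alpha$. This is Schensted insertion into the first row of a tableau. By \cite{Schensted}, the value $\varphi=2$ first occurs when the sequence
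\[\lab(y),\ \lab(y'),\ \lab(y'+1),\ \ldots,\ \lab(z+1)\]
first contains an increasing subsequence of length three.

It remains to show that if there is a pattern, then there is one starting at the lower bead of an ascent. Choose a pattern with $y_3-y_1$ minimal. If the bead following $y_1$ had a smaller label, then it could replace $y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The statement for $w\omega_{n-1}$ follows by duality.

Suppose that there is no pattern. As $w<p$, the linkage components of $S^wV\otimes L(\mu)$ are indexed by the contents $\beta\in\Z_{\geq0}^{\Z/p}$ of sum $w$, and the support of $\beta$ is a union of intervals $[y,z]$. By the formula for $F_i$ on Weyl characters, the component of $\beta$ has character
\[\prod_{[y,z]}\Big(\frac{F_z^{\beta_z}}{\beta_z!}\cdots\frac{F_y^{\beta_y}}{\beta_y!}\Big)\ch L(\mu).\]
The factors for different intervals commute. By Lemma~\ref{lem:pattern}, this character vanishes unless all $\beta_i\leq1$. If all $\beta_i\leq1$, the same lemma shows that each $F_i$ is applied to a module killed by $F_i^2$. By Theorem~\ref{thm:BK}, each component is therefore simple or zero. So the tensor product is completely reducible and multiplicity free.

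Now suppose that there is a pattern and that the tensor product is completely reducible. Take $y$, $y'$ and $z$ as in Lemma~\ref{lem:pattern}, with $z$ minimal for this $y$. Then $F_z\cdots F_yL(\mu)$ is not completely reducible. Let $q$ be the length of the run of adjacent beads beginning at $y'$. Proposition~\ref{prop:weak} gives $w\leq g+q-1$. So $z+1$ belongs to this run, and it is the last bead of the run only if $z+1-y=w$.

Consider the $n-1$ intervals between successive beads, taken modulo $p$, other than $(y,y')$. They contain $p-n-g+1\geq w-g+1$ empty positions. Advance their lower beads into these empty positions by $w-(z+1-y)$ steps in total, one bead at a time. Let $\bi$ be the word $(y,\ldots,z)$ followed by the residues of these steps. The additional functors act as equivalences, so $F_\bi L(\mu)$ is not completely reducible.

The word $\bi$ consists of increasing segments whose sets of residues are disjoint and pairwise non-adjacent. Let $S$ be the $H_w$-module induced from these segments. Its words have multiplicity one and are connected by exchanges of non-adjacent residues, so $S$ is simple. It is a permutation module for $\mathfrak S_w$, so $e_\lambda S\neq0$. Every simple module with word $\bi$ is a quotient of the module induced from the single letters of $\bi$, in which $\bi$ has multiplicity one. So $S$ is the only such module. By \eqref{eq:summands}, $F_\bi L(\mu)\cong\Phi_SL(\mu)$ is a direct summand of $L(\lambda)\otimes L(\mu)$. This is a contradiction.
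\end{proof}

\begin{Remark}\label{rem:example}
Let $n=6$, $p=11$ and $\mu=\omega_2+\omega_3+7\omega_4+\omega_5$. One period of the abacus consists of six adjacent beads with labels $4,6,3,5,2,1$, followed by five empty positions. For $w\omega_1\in C$, Theorem~\ref{thm:B} shows that $L(w\omega_1)\otimes L(\mu)$ is completely reducible if and only if $w\leq3$. Inequality \eqref{eq:main} at the ascent with labels $4,6$ would require $w\leq2$.
\end{Remark}

\section{The classification theorem}\label{sec:final}

We quote the following result from \cite[Chapter~V]{Thesis}. It is used only in the proof below.

\begin{Theorem}[Gruber]\label{thm:thesis}
Let $p\geq n$, and let $\lambda$ and $\mu$ be $p$-regular $p$-restricted weights of $\SL_n(k)$. If $L(\lambda)\otimes L(\mu)$ is completely reducible, then $\lambda\in C$ or $\mu\in C$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Statement (1) implies (3) by Theorems~\ref{thm:thesis}, \ref{thm:A} and~\ref{thm:B}. Suppose that (3) holds. If $\lambda=0$ then (2) is clear. Otherwise (2) follows from Proposition~\ref{prop:sufficient}, or from the first part of the proof of Theorem~\ref{thm:B}. Finally, (2) implies (1) by the linkage principle, because simple modules have no self-extensions.
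\end{proof}

\end{document}
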